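\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cA{{\mathcal A}}
\def\cR{{\mathcal R}}
\def\Res{{\mathrm{Res}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{On $n!$ modulo $p$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a prime $p$ and $0<L+1<L+N<p$, we show that the condition
$N\le p^{\varepsilon^2}$ implies
$$
\#\{n!\!\!\!\pmod p;\,\, L+1\le n\le L+N\}> cN^{1-\varepsilon},
\quad c=c(\varepsilon)>0.
$$
Thus the conjectured exponent $1$ is attained in every interval of
length $p^{o(1)}$. For $L=0$ and $\log N=o((\log p)^{1/5})$ we prove
that the number of values is asymptotic to $N$. Using the recently
established zero-free half-plane for Dirichlet $L$-functions, we also
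show that for $(\log p)^{20}\le N<p$ every nonzero residue is a
product of $O(\log p/\log N+\log\log N)$ factorials of integers not
exceeding $N$.
\end{abstract}

\section{Introduction}

Throughout, $p$ denotes a large prime and $L,N$ are integers such that
$0<L+1<L+N<p$. We are interested in the size of
$$
\cA(L,N)=\Bigl\{n!\!\!\pmod p;\,\, L+1\le n\le L+N\Bigr\}\subset\F_p^*.
$$
The quotient set $\cA(L,N)/\cA(L,N)$ contains $1$ and
$L+2,\ldots,L+N$, so that
$$
N^{1/2}\le |\cA(L,N)|\le N.
$$
The upper bound is expected to give the true order. It is conjectured
that $|\cA(0,p-1)|\sim(1-e^{-1})p$, see~\cite{CVZ}
and~\cite[F11]{Guy}, and the same random model predicts
$|\cA(L,N)|\sim N$ when $N\to\infty$ and $N=o(p)$.

The lower bounds in the literature stay near the exponent $1/2$.
Klurman and Munsch~\cite{KM} gained a factor $\sqrt{3/2}$ for
$N>p^{1/4+\varepsilon}$. Garaev and Hern\'andez~\cite{GH} proved that
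$$
\Bigl|\frac{\cA(L,N)}{\cA(L,N)}\Bigr|\gg N\log(p/N),\qquad
|\cA(L,N)|\gg (N\log(p/N))^{1/2}
$$
for $p^{1/2+\varepsilon}<N<0.1p$. They also noted that
$|\cA(0,N)\cA(0,N)|\gg N$ for $N<p^{1/2}$. Grebennikov, Sagdeev,
Semchankau and Vasilevskii~\cite{GSSV} obtained
$|\cA(0,p-1)|\ge(\sqrt2+o(1))p^{1/2}$. The first power saving is due
to Hu~\cite{Hu}, who proved $|\cA(0,p-1)|\gg p^{8/15}$ by means of a
point-line incidence bound. His argument applies to any interval, and
with Lewko's incidence theorem~\cite{Lew} it gives the exponent
$6/11$, however small $N$ is compared with $p$.

Here we show that for short intervals the exponent can be brought
arbitrarily close to $1$, wherever the interval is located.

\begin{theorem}
\label{thm:main}
Let $k\ge2$ be an integer. Assume that either
$$
(9N)^{k^2-1}<p,\qquad\text{or}\qquad L=0\ \text{ and }\ N^k<p.
$$
Then for every nonempty set $X\subset\F_p^*$ we have
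$$
|\cA(L,N)X|\gg\Bigl(\frac{N|X|}{k^3\log N}\Bigr)^{k/(k+1)},
$$
with an absolute implied constant.
\end{theorem}

Taking $k=\lfloor1/\varepsilon\rfloor$, first with $X=\{1\}$ and then
with $X=\cA(L,N)^{\pm1}$, we get the following.

\begin{corollary}
\label{cor:main}
Let $0<\varepsilon\le1/2$ and $N\le p^{\varepsilon^2}$. Then the set
$\cA=\cA(L,N)$ satisfies
$$
|\cA|\gg N^{1-\varepsilon},\qquad
|\cA\cA|\gg N^{2-3\varepsilon},\qquad
\Bigl|\frac{\cA}{\cA}\Bigr|\gg N^{2-3\varepsilon},
$$
with constants depending only on $\varepsilon$. If $L=0$, it is enough
to assume $N<p^{\varepsilon}$.
\end{corollary}

In particular, if $N\to\infty$ and $N=p^{o(1)}$, then uniformly in $L$
these three sets have $N^{1-o(1)}$, $N^{2-o(1)}$ and $N^{2-o(1)}$
elements, and the exponents are best possible. Already $k=2$ gives
$$
|\cA(L,N)|\gg (N/\log N)^{2/3}
$$
for all $L$ when $N<p^{1/3}/9$, and for $L=0$ when $N<p^{1/2}$.

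For shorter initial intervals we obtain the predicted asymptotic
formula. It is obvious when $N!<p$, and the next theorem covers values
of $N$ larger than any fixed power of $\log p$.

\begin{theorem}
\label{thm:asymp}
If $N\to\infty$ and $\log N=o((\log p)^{1/5})$, then
$$
|\cA(0,N)|=(1+o(1))N.
$$
\end{theorem}

In both proofs we view the sequence of factorials as a walk on its set
of values. If there are few values, the resulting graph has short
cycles. These give multiplicative congruences with few factors, which
can be lifted to characteristic zero. The link between short cycles
and multiplicative relations goes back to Erd\H{o}s~\cite{Er38}. Our
method needs $N$ to be small compared with $p$. It does not improve
the lower bound for $|\cA(0,p-1)|$, and the conjecture for the full
range remains open.

We also consider the representation of residue classes by products of
factorials with small variables. Let $t(N,p)$ be the least $t$ such
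that the congruence
$$
\prod_{i=1}^t n_i!\equiv\lambda\pmod p,\qquad 1\le n_1,\ldots,n_t\le N,
$$
is solvable for every $\lambda\not\equiv0\pmod p$. Garaev, Luca and
Shparlinski~\cite{GLSh} showed that $t(N,p)\le7$ for
$N>p^{11/12+\varepsilon}$. This range was extended to
$N\gg p^{11/12}(\log p)^{-1/2}$ in~\cite{GH} and to
$N>p^{6/7+\varepsilon}$ in~\cite{GSSV}. The character sum estimate
of~\cite{GLSh} shows that $t(N,p)$ is bounded for
$N>p^{1/2+\varepsilon}$, but it is trivial for $N<p^{1/2}$. The same
threshold appears in the earlier work of Luca and
St\u anic\u a~\cite{LS}, where the sum of the variables is prescribed.

\begin{theorem}
\label{thm:rep}
If $(\log p)^{20}\le N<p$, then
$$
t(N,p)\le \frac{2\log\log N}{\log2}+O\Bigl(\frac{\log p}{\log N}\Bigr).
$$
\end{theorem}

Thus $O(\log\log p)$ factorials suffice when $N=p^{\varepsilon}$.
Since $N^{t(N,p)}\ge p-1$, we also get
$$
t(N,p)\asymp\frac{\log p}{\log N}\qquad\text{for}\quad
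(\log p)^{20}\le N\le p^{1/\log\log p}.
$$
Theorem~\ref{thm:rep} relies on the zero-free half-plane proved in the
recent preprint~\cite{OAI}. Theorems~\ref{thm:main}
and~\ref{thm:asymp} are independent of that work.

\section{Lemmas}

Our first lemma finds many multiplicatively independent values of a
polynomial, uniformly in its coefficients. The proof follows
Chebyshev's method. As in Erd\H{o}s's work on products of consecutive
integers, for each prime we set aside the term divisible by its highest
power.

\begin{lemma}
\label{lem:indep}
Let $N$ exceed a suitable absolute constant and let $k\le N^{1/3}$.
Let $f\in\Z[Z]$ have coprime coefficients and degree $m$, where
$1\le m\le k$, and assume that
$$
0<|f(i)|\le(6N)^k,\qquad 1\le i\le N.
$$
Then there is a set $I\subset\{1,\ldots,N\}$ with
$|I|\gg N/(k^2\log N)$ such that the numbers $|f(i)|$, $i\in I$, are
multiplicatively independent.
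\end{lemma}

\begin{proof}
Put $Q=N/(Ck)$, where $C\ge1$ is an absolute constant to be chosen.
For large $N$ we have $Q\ge N^{1/2}$. Let $S$ be the set of those
$i\le N$ for which $f(i)$ has no prime factor greater than $Q$ and
$|i-\xi|\ge1$ for all complex roots $\xi$ of $f$. The last condition
excludes at most $2m$ integers. Write $s=|S|$.

For a root $\xi$, the $t$-th nearest element of $S$ is at distance at
least $\max\{1,(t-1)/2\}\ge t/3$ from $\xi$. Hence
\begin{equation}
\label{eqn:lower}
\prod_{i\in S}|f(i)|\ge(s!/3^s)^m\ge(s/9)^{sm}.
\end{equation}

Let $q$ be a prime and let $v$ be the valuation on an algebraic
closure of $\Q_q$ with $v(q)=1$. By Gauss's lemma, $f$ is a product of
$m$ factors $g(Z)=\alpha Z-\beta$ with $\min\{v(\alpha),v(\beta)\}=0$.
In particular $0\le v(g(i))\le v(f(i))$. If $v(\alpha)>0$, then
$v(g(i))=0$ for all $i$. If $v(\alpha)=0$, choose $i_0\le N$ with
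$v(g(i_0))$ maximal. For $i\ne i_0$ we then have
$$
v(g(i))\le v(g(i)-g(i_0))=v(i-i_0),
$$
and the sum of these bounds is $v((i_0-1)!(N-i_0)!)\le N/(q-1)$.
In both cases
$$
\sum_{i=1}^Nv(g(i))\le\frac{N}{q-1}+\frac{k\log(6N)}{\log q}.
$$
We sum over the $m$ factors and over $q\le Q$. The estimates of
Chebyshev and Mertens give
$$
\sum_{i\in S}\log|f(i)|
\le m\sum_{q\le Q}\Bigl(\frac{N\log q}{q-1}+k\log(6N)\Bigr)
\le m\bigl(N\log Q+O(N)\bigr),
$$
where the implied constant does not depend on $C$. Together
with~\eqref{eqn:lower} this yields
$$
s\log(s/9)\le N\log N-N\log C+O(N).
$$
If $s\ge N-N/\log N$, the left hand side is $N\log N+O(N)$. We fix $C$
so large that this is impossible. Then for at least
$$
\frac{N}{\log N}-2m\ge\frac{N}{2\log N}
$$
indices $i$ the number $f(i)$ has a prime factor $q>Q$.

Such a prime divides at most $m(N/q+1)\le2Ck^2$ of the numbers
$f(1),\ldots,f(N)$. Take one of our indices $i_1$ and a prime $q_1>Q$
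dividing $f(i_1)$, discard all $i$ with $q_1\mid f(i)$, and repeat with
the remaining indices. We obtain $i_1,\ldots,i_r$ and primes
$q_1,\ldots,q_r$, with $r\ge N/(4Ck^2\log N)$, such that
$$
q_a\mid f(i_a),\qquad q_a\nmid f(i_b)\quad\text{for } b>a.
$$
A nontrivial multiplicative relation among the $|f(i_a)|$ is now ruled
out by the power of $q_a$, where $a$ is the least index occurring
in it.
\end{proof}

We next transfer this to $\F_p$. The passage to characteristic zero by
means of resultants is due to Bourgain, Garaev, Konyagin and
Shparlinski~\cite{BGKS1,BGKS2}; see also~\cite{CillGar}. We include the
argument in order to keep track of the dependence on $k$.

\begin{lemma}
\label{lem:Sidon}
Let $L,N,k$ satisfy the hypothesis of Theorem~\ref{thm:main}, let $N$
exceed a suitable absolute constant and let $k\le N^{1/3}$. Then there
is a set $I\subset\{1,\ldots,N\}$ with $|I|\gg N/(k^2\log N)$ such that
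the congruence
\begin{equation}
\label{eqn:cong}
\prod_{t=1}^k(L+a_t)\equiv\prod_{t=1}^k(L+b_t)\pmod p
\end{equation}
with $a_t,b_t\in I$ holds only if $(b_1,\ldots,b_k)$ is a permutation
of $(a_1,\ldots,a_k)$.
\end{lemma}

\begin{proof}
If $L=0$ and $N^k<p$, take for $I$ the set of primes up to $N$.
Assume now that $(9N)^{k^2-1}<p$. Let $\cR$ be the set of nonzero
polynomials
$$
R(Z)=\prod_{t=1}^k(Z+a_t)-\prod_{t=1}^k(Z+b_t),\qquad 1\le a_t,b_t\le N,
$$
with $R(L)\equiv0\pmod p$. If $\cR$ is empty, take
$I=\{1,\ldots,N\}$. Otherwise, every $R\in\cR$ has degree at most
$k-1$, and replacing the $a_t$ by the $b_t$ one at a time we see that
for complex $z$
\begin{equation}
\label{eqn:R}
|R(z)|\le kN(|z|+N)^{k-1}\le(3N)^k\max\{1,|z|/N\}^{k-1}.
\end{equation}
In particular, the coefficients of $R$ are at most $(3N)^k<p$ in
absolute value. Hence $R$ is nonzero modulo $p$, and so it is not
constant.

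Fix $R_0\in\cR$. It has an irreducible factor
$$
P(Z)=a\prod_{j=1}^m(Z-\sigma_j)\in\Z[Z],\qquad 1\le m\le k-1,
$$
with coprime coefficients and with $P(L)\equiv0\pmod p$. Put
$$
M=|a|\prod_{j=1}^m\max\{1,|\sigma_j|/N\}.
$$
By Jensen's formula, the geometric mean of $|P|$ on the circle $|z|=N$
equals $N^mM$, while that of $|R_0/P|$ is at least $1$.
Thus~\eqref{eqn:R} gives
\begin{equation}
\label{eqn:M}
N^mM\le(3N)^k.
\end{equation}

For any $R\in\cR$, the polynomials $P$ and $R$ have the common root $L$
modulo $p$, so $p$ divides their resultant. On the other hand,
by~\eqref{eqn:R} and~\eqref{eqn:M},
\begin{align*}
|\Res(P,R)|&=|a|^{\deg R}\prod_{j=1}^m|R(\sigma_j)|
\le(3N)^{km}M^{k-1}\\
&\le3^{k(m+k-1)}N^{k^2-k+m}\le(9N)^{k^2-1}<p.
\end{align*}
Therefore the resultant vanishes and $P$ divides $R$. It follows that
every solution of~\eqref{eqn:cong} with $1\le a_t,b_t\le N$ satisfies
$$
\prod_{t=1}^k(\sigma_j+a_t)=\prod_{t=1}^k(\sigma_j+b_t),\qquad
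j=1,\ldots,m.
$$
Let $f(Z)=P(-Z)$. Multiplying over $j$, we get
$$
\prod_{t=1}^k|f(a_t)|=\prod_{t=1}^k|f(b_t)|.
$$
For $1\le i\le N$ we have $|f(i)|\le(2N)^mM\le(6N)^k$. Moreover
$f(i)\ne0$, since otherwise $P=\pm(Z+i)$ and $p\mid L+i$. The set $I$
given by Lemma~\ref{lem:indep} for this $f$ has the required property.
\end{proof}

For Theorem~\ref{thm:asymp} we use the following form of the theorem of
Matom\"aki and Radziwi\l\l~\cite[Theorem 1]{MR}.

\begin{lemma}
\label{lem:MR}
For every $\delta>0$ there is $h_0(\delta)$ such that the following
holds. If $g$ is a multiplicative function with values in $[-1,1]$ and
$h_0(\delta)\le h\le U$, then
$$
\Bigl|\frac1h\sum_{x<n\le x+h}g(n)-\frac1U\sum_{U<n\le2U}g(n)\Bigr|
\le\delta
$$
for all but at most $\delta U$ integers $x\in[U,2U]$.
\end{lemma}

The last lemma is needed only for Theorem~\ref{thm:rep}. Here $\Lambda$
is the von Mangoldt function.

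\begin{lemma}
\label{lem:char}
For any nonprincipal character $\chi$ modulo $p$ and $2\le N<p$,
$$
\sum_{n\le N}\Lambda(n)\chi(n)\ll N^{7/8}(\log p)^2.
$$
\end{lemma}

\begin{proof}
The main theorem of~\cite{OAI} states that no Dirichlet $L$-function
has a zero with real part greater than $7/8$. By the functional
equation, the nontrivial zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$
therefore satisfy $1/8\le\beta\le7/8$. Consequently
$\sum_{|\gamma|<N}|\rho|^{-1}\ll(\log p)^2$, and the bound follows from
the explicit formula~\cite[Chapter 19]{Dav} truncated at height $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Denote $Y=\cA(L,N)X$. Since $|Y|\ge|X|$, we may suppose that
$N/(k^3\log N)$ exceeds a large absolute constant. Then
Lemma~\ref{lem:Sidon} applies. Let $I$ be the set which it provides,
with the element $1$ removed if present. We still have
\begin{equation}
\label{eqn:I}
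|I|\gg\frac{N}{k^2\log N}.
\end{equation}

Consider the bipartite graph whose left and right parts are two copies
of $Y$. For each $i\in I$ and $x\in X$ we join the left vertex
$(L+i-1)!\,x$ to the right vertex $(L+i)!\,x$ by an edge with label
$i$. The ratio of the two endpoints is $L+i$. Hence the endpoints
determine $i$ and $x$, and the edges at any given vertex have distinct
labels. The graph thus has $2|Y|$ vertices and $|I||X|$ edges. Put
$$
\Delta=\frac{|I||X|}{2|Y|}.
$$
We shall prove that
\begin{equation}
\label{eqn:Delta}
\Delta\le2k|Y|^{1/k}.
\end{equation}

We can assume that $\Delta>2k$. Successively deleting vertices of
degree less than $\Delta$, we arrive at a nonempty subgraph in which
all degrees are at least $\Delta$. Fix a left vertex $y$ of this
subgraph. There are at least
$$
(\Delta-k+1)^k\ge(\Delta/2)^k
$$
walks of length $k$ which start at $y$ and have pairwise distinct
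labels. Such a walk is determined by its sequence of labels. If $D$ and
$E$ are the sets of labels used at the odd and at the even steps
respectively, then the walk ends at
$$
y\prod_{i\in D}(L+i)\prod_{i\in E}(L+i)^{-1}.
$$
Suppose that another such walk, with sets $D'$ and $E'$, ends at the
same vertex. Then
$$
\prod_{i\in D}(L+i)\prod_{i\in E'}(L+i)\equiv
\prod_{i\in D'}(L+i)\prod_{i\in E}(L+i)\pmod p.
$$
Each side has $k$ factors. By Lemma~\ref{lem:Sidon}, the indicator
functions of our sets satisfy
$$
\mathbf 1_D-\mathbf 1_E=\mathbf 1_{D'}-\mathbf 1_{E'}.
$$
As $D\cap E$ and $D'\cap E'$ are empty, we get $D=D'$ and $E=E'$.
Therefore at most $k!\le k^k$ of our walks end at any one vertex. All
of them end in the same copy of $Y$, so
$$
|Y|\ge\Bigl(\frac{\Delta}{2k}\Bigr)^k,
$$
which is~\eqref{eqn:Delta}. From~\eqref{eqn:I} and~\eqref{eqn:Delta} we
conclude that
$$
|Y|^{1+1/k}\ge\frac{|I||X|}{4k}\gg\frac{N|X|}{k^3\log N},
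$$
as required.

\section{Proof of Theorem~\ref{thm:asymp}}

Fix $0<\varepsilon<1$ and suppose that
$|\cA(0,N)|\le(1-\varepsilon)N$. We shall reach a contradiction for
large $N$. Let
$$
h=\lceil100\log N\rceil,\qquad T=\lceil32h^2/\varepsilon\rceil,\qquad
H=\lceil128hT/\varepsilon\rceil.
$$
Since $H\ll_\varepsilon(\log N)^3$, the hypothesis of the theorem gives
\begin{equation}
\label{eqn:size}
N^{4H\log N}<p.
\end{equation}

Call an integer \emph{marked} if it has a prime factor greater than
$N^{0.55}$. Call an integer $x\le N$ \emph{good} if
$x>\varepsilon N/16$ and the interval $(x-h,x]$ contains at least
$0.55h$ marked integers. For $\varepsilon N/32\le U\le N$, Mertens'
theorem shows that the proportion of marked integers in $(U,2U]$ is
$$
\log(1/0.55)+o(1)>0.59.
$$
The indicator function of the unmarked integers is multiplicative.
Applying Lemma~\ref{lem:MR} to it on $O_\varepsilon(1)$ dyadic
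intervals, we find that at most
$\varepsilon N/16+o(N)\le\varepsilon N/8$ positive integers $x\le N$
are not good.

\medskip

We first construct a multiplicative relation among a few short
intervals. For each $\lambda\in\cA(0,N)$, list the solutions $n\le N$
of $n!\equiv\lambda\pmod p$ in increasing order and take all pairs of
neighbours in the list. In total we get
$N-|\cA(0,N)|\ge\varepsilon N$ pairs $(m,n)$ with
$$
m<n,\qquad m!\equiv n!\pmod p,
$$
and each integer belongs to at most two of them. For such a pair we
have $p<n!/m!\le N^{n-m}$, so~\eqref{eqn:size} implies
\begin{equation}
\label{eqn:gap}
n-m>H\ge h.
\end{equation}

At least $3\varepsilon N/4$ of the pairs consist of good integers. We
select among these greedily, each time discarding the at most $8h$
pairs having a member at distance less than $h$ from a member of the
selected pair. This produces at least $\varepsilon N/(16h)$ disjoint
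pairs, all of whose members are good and at distance at least $h$ from
one another.

Divide $(0,N]$ into $T$ intervals of equal length. There are two of
them, $W'$ and $W$, possibly equal, such that at least
$\varepsilon N/(16hT^2)$ selected pairs have $m\in W'$ and $n\in W$.
Cut the integers of $W$, and those of $W'$ if $W'\ne W$, into blocks of
at most $H$ consecutive integers, using at most $4N/(TH)$ blocks in
all. We regard the blocks as vertices and these pairs as edges of a
multigraph. By~\eqref{eqn:gap} it has no loops, and by the choice of
$H$ it has at least twice as many edges as vertices. Hence it contains
a nonempty subgraph with all degrees at least $3$, and therefore a
cycle of length $\ell$, where
$$
2\le\ell\le\frac{2\log N}{\log2}+2\le4\log N.
$$

Let this cycle enter its $i$-th block at the integer $u_i$ and leave it
at $v_i$. Then $h\le|u_i-v_i|<H$ and $v_i!\equiv u_{i+1}!\pmod p$, with
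indices taken modulo $\ell$. Let $J_i$ be the set of integers $n$ with
$\min\{u_i,v_i\}<n\le\max\{u_i,v_i\}$. The sets $J_i$ lie in different
blocks. Since $\prod_i(v_i!/u_i!)\equiv1\pmod p$, the two sides of
\begin{equation}
\label{eqn:relation}
\prod_{i:\,u_i<v_i}\ \prod_{n\in J_i}n=
\prod_{i:\,u_i>v_i}\ \prod_{n\in J_i}n
\end{equation}
are congruent modulo $p$. By~\eqref{eqn:size} both are less than $p$,
so~\eqref{eqn:relation} holds as an equality of integers.

\medskip

We now show that~\eqref{eqn:relation} is impossible. Let $J_1$ be the
rightmost of our intervals. It lies in $W$, its elements exceed
$\varepsilon N/16$, and its largest element is good. Let $B$ be the set
of marked integers among the $h$ largest elements of $J_1$, so that
\begin{equation}
\label{eqn:B}
|B|\ge0.55h.
\end{equation}
For $n\in B$ let $q(n)>N^{0.55}$ be a prime factor of $n$.
By~\eqref{eqn:relation} we can choose an integer $n'$ divisible by
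$q(n)$ in some $J_i$ with $i\ne1$. Note that $n'<n$.

Suppose that for distinct $n_1,n_2\in B$ the integers $n_1',n_2'$ lie
in the same $J_i$. The number $n_1n_2'-n_2n_1'$ is divisible by
$q(n_1)q(n_2)>N^{1.1}$ and has absolute value at most $2NH$. Hence it
vanishes, and
$$
\frac{n_1'}{n_1}=\frac{n_2'}{n_2}=\frac ab,\qquad \gcd(a,b)=1.
$$
Here $a<b$, and $b$ divides both $n_1$ and $n_2$, so $2\le b<h$.
Consequently there is a subset $B_0\subset B$ with
$|B_0|\ge|B|-(\ell-1)$ such that for every $n\in B_0$ the reduced
denominator of $n'/n$ lies in $[2,h)$.

If $n\in B_0$ and $n'\in W$, then
$$
\frac1h<1-\frac{n'}{n}<\frac{16}{\varepsilon T},
$$
contrary to the choice of $T$. Thus $n'\in W'$ for all $n\in B_0$.
For $n_1,n_2\in B_0$ it follows that
$$
\Bigl|\frac{n_1'}{n_1}-\frac{n_2'}{n_2}\Bigr|
\le\frac{|n_1'-n_2'|+|n_1-n_2|}{n_1}
<\frac{32}{\varepsilon T}\le\frac1{h^2}.
$$
Distinct fractions with denominators less than $h$ differ by more than
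$h^{-2}$. Therefore $n'/n$ is the same for all $n\in B_0$, and its
reduced denominator $b\ge2$ divides every element of $B_0$. Hence
$|B_0|\le h/2+1$ and
$$
|B|\le h/2+\ell\le0.54h.
$$
This contradicts~\eqref{eqn:B} and completes the proof.

\section{Proof of Theorem~\ref{thm:rep}}

We multiply by one factorial at a time and follow the growth of the
product set. An iteration with $O(\log\log p)$ steps was used for a
related purpose by Luca and St\u anic\u a~\cite{LS}.

Write $\cA=\cA(0,N)$, and let
$$
\eta=N^{-1/50},\qquad
w(n)=\Lambda(n)\Big/\sum_{m\le N}\Lambda(m),\quad 2\le n\le N.
$$
Since $N\ge(\log p)^{20}$ and $p$ is large, Lemma~\ref{lem:char} gives
\begin{equation}
\label{eqn:eta}
\Bigl|\sum_{n=2}^Nw(n)\chi(n)\Bigr|\le\eta,\qquad\chi\ne\chi_0.
\end{equation}
Let $X\subset\F_p^*$ and $Y=\cA X$. For each $2\le n\le N$ and
$x\in X$, both $y=(n-1)!\,x$ and $ny$ belong to $Y$. By the
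orthogonality of characters,
\begin{align*}
|X|&\le\sum_{n=2}^Nw(n)\,\#\{y\in Y;\,\,ny\in Y\}\\
&=\frac1{p-1}\sum_\chi\Bigl|\sum_{y\in Y}\chi(y)\Bigr|^2
\sum_{n=2}^Nw(n)\chi(n)
\le\frac{|Y|^2}{p-1}+\eta|Y|.
\end{align*}
Let $\cA^t$ be the set of products of $t$ elements of $\cA$, with
$\cA^0=\{1\}$, and put $\alpha_t=|\cA^t|/(p-1)$. This sequence is
nondecreasing, and we have shown that
\begin{equation}
\label{eqn:growth}
\alpha_t\le\alpha_{t+1}^2+\eta\alpha_{t+1}.
\end{equation}

If $\alpha_t\le\eta$, repeated use of~\eqref{eqn:growth} gives
$1/(p-1)=\alpha_0\le(2\eta)^t$. Hence $\alpha_{t_0}>\eta$ for some
$t_0\ll\log p/\log N$. For $t\ge t_0$ inequality~\eqref{eqn:growth}
implies $2\alpha_{t+1}\ge(2\alpha_t)^{1/2}$. With
$s=\lceil\log\log N/\log2\rceil$ we obtain
$$
2\alpha_{t_0+s}\ge\eta^{2^{-s}}\ge e^{-1/50}>2/3.
$$
Since $1/4+\eta/2<1/3$, one more application of~\eqref{eqn:growth}
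shows that $\alpha_t>1/2$ for $t=t_0+s+1$. Then for every
$\lambda\in\F_p^*$ the sets $\cA^t$ and $\lambda/\cA^t$ intersect, so
$\lambda\in\cA^{2t}$. Thus $t(N,p)\le2(t_0+s+1)$, which proves the
theorem.

\section{Remarks}

The parameter $k$ in Theorem~\ref{thm:main} may grow with $N$. The
choice $k=\lceil\log N\rceil+1$ shows that, for every $L$,
$$
|\cA(L,N)|\gg\frac{N}{(\log N)^4}\qquad\text{if}\quad
\log N\le\tfrac12(\log p)^{1/3}.
$$

When $L=0$, the proof of Theorem~\ref{thm:main} uses only that the
modulus exceeds $N^k$ and is coprime to $N!$. For instance, for fixed
$k\ge2$ the numbers $1!,2!,\ldots,(p-1)!$ occupy
$\gg(p/\log p)^{k/(k+1)}$ residue classes modulo $p^k$. Modulo $p$
itself, a set $I$ as in Lemma~\ref{lem:Sidon} must satisfy
$\binom{|I|}{k}<p$. This is why the method does not reach the full
range $N=p-1$.

For $N>p^{1/4+\varepsilon}$, Theorem~\ref{thm:rep} can be proved
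without~\cite{OAI}, with an implied constant depending on
$\varepsilon$. Indeed, for the weights $w(n)=1/(N-1)$ the bound of
Burgess~\cite{Bur} gives~\eqref{eqn:eta} with $\eta=N^{-\delta}$ for
some $\delta=\delta(\varepsilon)\in(0,1/50]$, and the rest of the proof
is unchanged. We do not know whether $t(N,p)$ is bounded for
$N=p^{\theta}$ with any fixed $0<\theta<1/2$.

\end{document}
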